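# FUNDAMENTAL GROUPS OF CALABI–YAU $\partial\bar\partial$-THREEFOLDS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that every finitely presented group with finite abelianization is the fundamental group of a compact complex threefold which has trivial canonical bundle and satisfies the $\partial\bar\partial$-lemma.

## 1. Introduction

Let $X$ be a compact complex manifold with holomorphically trivial canonical bundle. If $X$ is Kähler, the Beauville–Bogomolov decomposition [5] shows that $\pi_1(X)$ is virtually abelian. We ask how much of this remains true if $X$ merely satisfies the $\partial\bar\partial$-lemma. In this case $X$ is called a *Calabi–Yau $\partial\bar\partial$-manifold*.

These manifolds share much of their Hodge theory and deformation theory with the Kähler ones (see [3]). There are simply-connected non-Kähler examples ([10], [11]), and there are solvmanifolds among them whose fundamental group is not virtually abelian [2]. Khelifati ([14], Conj. 1.2) conjectured that the fundamental group of a Calabi–Yau $\partial\bar\partial$-manifold is at least always amenable.

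We prove that *every finitely presented group with finite abelianization is the fundamental group of a Calabi–Yau $\partial\bar\partial$-threefold* (thm. 1). If such a threefold has $b_1\neq0$, its fundamental group is polycyclic (prop. 1). Together these results determine exactly which non-polycyclic groups occur in dimension three (cor. 1). In particular the conjecture fails in every dimension $n\geq3$. It fails even if the $\partial\bar\partial$-lemma is imposed on all finite unramified coverings (cor. 2).

Arbitrary finitely presented groups were realized by Taubes [17] for complex threefolds and by Fine and Panov [9] for symplectic six-manifolds with $c_1=0$. The threefolds of Taubes are twistor spaces, so their canonical bundle is never trivial.

Our examples are obtained from a parallelizable manifold $PSL(2,\mathbb C)/\Gamma$. We divide it by a four-group, which removes the holomorphic forms of degree one and two and creates singularities along elliptic curves. Crepant resolutions of similar quotients were used by Fine and Panov [8] to construct simply-connected threefolds with trivial canonical bundle. The idea of gaining the $\partial\bar\partial$-lemma by passing to a finite quotient appears, for the Iwasawa manifold, in [16].

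We then twist the resolution along each exceptional divisor, in the manner of Kodaira's logarithmic transformations and of the torus bundles studied in [13]. This kills prescribed elements of $\Gamma$ without affecting the canonical bundle. The twist is not a bimeromorphic operation, so the $\partial\bar\partial$-lemma has to be verified directly. As in Friedman's work [10], the main point is the position of the Hodge filtration on $H^3$. We show that it is controlled by a polynomial in the twisting parameters.

## 2. Generalities

A compact complex manifold satisfies the $\partial\bar\partial$-lemma if every $d$-exact form of pure type is $\partial\bar\partial$-exact. We say that a form belongs to $F^p$ if all its components have type $(i,j)$ with $i\geq p$. The induced filtration of $H^k(X,\mathbb C)$ is denoted in the same way. We use the following known results.

1. ([7], (5.21).) The $\partial\bar\partial$-lemma holds if and only if the Frölicher spectral sequence degenerates at $E_1$ and $H^k(X,\mathbb C)=F^p\oplus\overline{F^{k+1-p}}$ for all $k$ and $p$. In this case holomorphic forms are closed, and conjugation identifies $H^0(X,\Omega^q)$ with $H^q(X,\mathcal O)$.
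2. ([1], see also [19].) If $\Gamma$ is a cocompact lattice in a connected semisimple complex Lie group $G$, then $H^1(G/\Gamma,\mathcal O)\simeq \operatorname{Hom}(\Gamma,\mathbb C)$.
3. ([15], Thm. 1.1, combined with Thurston's hyperbolization theorem [18].) Every non-empty link in a closed connected orientable 3-manifold $M$ is homotopic to a link $L$ whose complement has a complete hyperbolic metric of finite volume.
4. (Thurston's hyperbolic Dehn filling theorem, see [6], App. B.) For such a link $L$ and all large $n$, the orbifold with underlying space $M$ and cone angle $2\pi/n$ along $L$ is hyperbolic.

From now on $G=PSL(2,\mathbb C)$, and $\mathfrak g$ is its Lie algebra.

## 3. An obstruction

We start with an argument which is classical in the Kähler case (compare also [3]).

**Proposition 1.** *Let $X$ be a Calabi–Yau $\partial\bar\partial$-threefold with $b_1(X)\neq0$.*

*Then $\pi_1(X)$ is polycyclic.*

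*Proof.* Let $\sigma$ be a holomorphic volume form and $\omega\neq0$ a holomorphic 1-form. The class of $\bar\omega$ in $H^1(X,\mathcal O)$ is non-zero. Every class in $H^2(X,\Omega^3)$ is represented by $\sigma\wedge\bar\tau$ for some holomorphic 2-form $\tau$. By Serre duality we may choose $\tau$ with $\int_X\sigma\wedge\overline{\tau\wedge\omega}\neq0$. Then $\tau\wedge\omega$ is a non-zero constant multiple of $\sigma$, and so $\omega$ has no zeros.

It follows that the Albanese map is a submersion onto a torus of dimension $b_1/2>0$. The components of its fibers have trivial canonical bundle and dimension at most two. Hence they are points, elliptic curves, tori, K3 surfaces or primary Kodaira surfaces [4]. Each of these has a finitely generated nilpotent fundamental group. The assertion now follows from the homotopy sequence. □

## 4. Lattices

**Proposition 2.** *Let $\Pi$ be a finitely presented group with finite abelianization.*

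*Then there exist a cocompact lattice $\Gamma\subset G$, an even number $n$ and involutions $\iota_1,\dots,\iota_r\in\Gamma$ such that:*

1. *$\operatorname{Hom}(\Gamma,\mathbb C)=0$.*
2. *Every involution of $\Gamma$ is conjugate in $\Gamma$ to exactly one $\iota_j$. The centralizer $\Gamma_j$ of $\iota_j$ in $\Gamma$ is isomorphic to $\mathbb Z/n\times\mathbb Z$ and is a lattice in a maximal torus $T_j\simeq\mathbb C^*$ of $G$.*
3. *$r\geq2$, and the quotient of $\Gamma$ by the normal closure of $\Gamma_1\cup\dots\cup\Gamma_r$ is isomorphic to $\Pi$.*

*Proof.* Take a finite presentation of $\Pi$ with $g$ generators. Since the abelianization is finite, we can select $g$ relators whose images in $\mathbb Z^g$ are linearly independent. Let $Q$ be the oriented 4-manifold obtained from a ball by attaching $g$ 1-handles and then $g$ 2-handles along these relators. It is rationally acyclic, so $M=\partial Q$ is a rational homology sphere.

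Since $Q$ is built on $M$ from handles of index at least two, the map $\pi_1(M)\to\pi_1(Q)$ is surjective. Thus $\pi_1(M)$ surjects onto $\Pi$. The kernel is the normal closure of finitely many elements, because $\Pi$ is finitely presented. Represent these elements by the components of a link $L=L_1\cup\dots\cup L_r$, adding null-homotopic components if necessary to ensure $r\geq2$.

By items 3 and 4 of §2 we may assume that the orbifold with cone angle $2\pi/n$ along $L$ is hyperbolic for some even $n$. Write it as $\mathbb H^3/\Gamma$. If $\mu_j$ and $\delta_j$ denote a meridian and a longitude of $L_j$, then
$$\Gamma=\pi_1(M\setminus L)/\langle\langle\mu_1^n,\dots,\mu_r^n\rangle\rangle .$$
Hence $\operatorname{Hom}(\Gamma,\mathbb C)=\operatorname{Hom}(\pi_1(M),\mathbb C)=0$.

The preimage of $L$ in $\mathbb H^3$ is a disjoint union of geodesics, and the non-trivial torsion elements of $\Gamma$ are rotations about them. The stabilizer of the axis of $\mu_j$ is $\Gamma_j=\langle\mu_j\rangle\times\langle\delta_j\rangle$. It is a lattice in the torus $T_j$ which fixes both ends of this axis. This gives the second assertion, with $\iota_j=\mu_j^{n/2}$. Finally, killing all the $\mu_j$ yields $\pi_1(M)$, and killing the $\delta_j$ as well yields $\Pi$. □

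In §§5–9 we only use the first two properties. We fix universal covering homomorphisms $e_j:\mathbb C\to T_j$ and put $\Lambda_j=e_j^{-1}(\Gamma_j)$. Then $E_j=\mathbb C/\Lambda_j\simeq T_j/\Gamma_j$ is an elliptic curve.

## 5. A finite quotient

Let $W=G/\Gamma$. This is a compact complex threefold, and its tangent bundle is trivialized by the right-invariant vector fields. Item 2 of §2 gives $H^1(W,\mathcal O)=0$, and Serre duality gives $H^2(W,\mathcal O)=0$. Therefore
$$H^1(W,\Omega^p)=H^2(W,\Omega^p)=0\quad\text{for all }p. \tag{1}$$

Let $K=\{1,k_1,k_2,k_3\}\subset G$ be the image of the quaternion group of order eight in $SL(2,\mathbb C)$. It acts on $W$ from the left. A non-zero bi-invariant holomorphic 3-form on $G$ induces a $K$-invariant holomorphic volume form $\sigma$ on $W$.

We have $H^0(W,\Omega^p)\simeq\bigwedge^p\mathfrak g^*$ as $K$-modules. For $p=1,2$ this is the sum of the three non-trivial characters of $K$. Hence
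$$H^0(W,\Omega^1)^K=H^0(W,\Omega^2)^K=0. \tag{2}$$

Let $I=\{1,2,3\}\times\{1,\dots,r\}$ and $N=|I|=3r$.

**Proposition 3.** *The singular locus of $Y=K\backslash W$ consists of $N$ disjoint elliptic curves, indexed by $I$. The curve with index $\alpha=(a,j)$ has a neighbourhood isomorphic to $(B/\pm1)\times E_j$, where $B\subset\mathbb C^2$ is a ball. Over the complement $V$ of these curves the action of $K$ is free.*

*Proof.* The element $k_a$ fixes $g\Gamma$ if and only if $g^{-1}k_ag\in\Gamma$. All involutions of $G$ are conjugate, so we may choose $g_\alpha$ with $g_\alpha^{-1}k_ag_\alpha=\iota_j$. The centralizer of $\iota_j$ in $G$ is the normalizer $N_G(T_j)$, which contains $T_j$ with index two. Consequently the fixed point set of $k_a$ is the disjoint union over $j$ of the sets $g_\alpha N_G(T_j)/\Gamma_j$. Each of these consists of two copies of $E_j$.

For $b\neq a$ the element $g_\alpha^{-1}k_bg_\alpha$ is an involution in $N_G(T_j)$ different from $\iota_j$, and so it is not in $T_j$. Thus $k_b$ interchanges the two copies. In particular no point is fixed by both $k_a$ and $k_b$.

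Let $B$ be a small ball in the $(-1)$-eigenspace of $\operatorname{Ad}(k_a)$ in $\mathfrak g$. This eigenspace is complementary to $\operatorname{Ad}(g_\alpha)(\operatorname{Lie}T_j)$. Hence
$$B\times E_j\to W,\qquad (v,\zeta)\mapsto\exp(v)\,g_\alpha\, e_j(\zeta)\,\Gamma \tag{3}$$
is an open embedding. Since $k_ag_\alpha=g_\alpha\iota_j$ and $\iota_j\in\Gamma_j$, the element $k_a$ acts in this chart by $(v,\zeta)\mapsto(-v,\zeta)$. □

We choose these neighbourhoods pairwise disjoint. A form on $B\times E_j$ is called *even* if it is invariant under $(v,\zeta)\mapsto(-v,\zeta)$. Thus even forms correspond to $K$-invariant forms on the preimage in $W$ of such a neighbourhood.

## 6. Twisted resolutions

Let $E=\mathbb C/\Lambda$ be an elliptic curve with coordinate $\zeta$. We choose linear coordinates $x,y$ such that $B=\{\rho<4\}$, where $\rho=|x|^2+|y|^2$.

Let $Z\to B/\pm1$ be the minimal resolution. It is a neighbourhood of the zero section $C$ in the total space of $\mathcal O_{\mathbb P_1}(-2)$, with charts
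$$(s,w)=(x^2,y/x),\qquad(s',w')=(y^2,x/y).$$
In the first chart $C=\{s=0\}$ and $ds\wedge dw=2\,dx\wedge dy$.

Fix $\lambda\in\Lambda$ and put $\ell=\lambda/2\pi i$. In the respective charts, and outside $C$, the expressions
$$\zeta_1=\zeta-\ell\log s,\qquad\zeta_2=\zeta-\ell\log s'$$
are well-defined with values in $E$. Their difference $\ell\log(w^2)$ is holomorphic on the whole intersection of the two charts. Hence $\zeta_1$ and $\zeta_2$ are the fiber coordinates of a holomorphic $E$-principal bundle $\pi:P\to Z$. The surface $S=\pi^{-1}(C)$ is compact, and
$$P\setminus S=\big((B\setminus\{0\})/\pm1\big)\times E.$$
We carry out local computations in the first chart only, the second being symmetric.

**Lemma 1.** *The following statements hold, also if $B$ is replaced by a smaller ball.*

1. *Every holomorphic form on $P$ induces an even holomorphic form on $B\times E$.*
2. *Even holomorphic functions and 3-forms on $B\times E$ extend holomorphically to $P$. A 3-form without zeros extends without zeros.*
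3. *Every even holomorphic 1-form is the sum of a constant multiple of $d\zeta$ and a form which extends holomorphically to $P$.*
4. *Every closed even holomorphic 2-form can be written as $f\,dx\wedge dy+dh\wedge d\zeta$ with $f,h$ even and $h(0)=0$. It extends holomorphically to $P$.*

*Proof.* The first statement is Hartogs' theorem. For the others, note that the coefficients of a holomorphic form on $B\times E$ do not depend on $\zeta$.

Even holomorphic forms on $B$ extend to $Z$. Indeed, they are generated over the even functions by $1$, $x\,dx$, $x\,dy$, $y\,dx$, $y\,dy$ and $dx\wedge dy$, all of which are regular in $(s,w)$. Together with $2\,dx\wedge dy\wedge d\zeta=ds\wedge dw\wedge d\zeta_1$ this gives the second statement.

If $h$ is even and $h(0)=0$, then $h$ is divisible by $s$. Hence $h\,d\zeta=h\,d\zeta_1+\ell h\,ds/s$ is holomorphic on $P$, and so is its differential $dh\wedge d\zeta$. This gives the third statement and, with the Poincaré lemma on $B$, the fourth. □

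Let $\chi$ be a smooth real function with $\chi(\rho)=1$ for $\rho\leq2$ and $\chi(\rho)=0$ for $\rho\geq3$. Outside $S$ we define
$$u=\chi(\rho)\log\rho^2,\qquad c=\frac1{2\pi i}\,\partial\bar\partial u,\qquad\theta=d\zeta-\ell\,\partial u .$$
On $\{\rho\leq2\}$ we have $u=\log|s|^2+2\log(1+|w|^2)$. Therefore $\theta$ extends to a smooth $(1,0)$-form on $P$, and $c$ extends to a smooth closed real $(1,1)$-form with compact support on $Z$. We denote its pull-back to $P$ by $c$ as well. By the Poincaré–Lelong formula $c$ is dual to $C$ in cohomology with compact support. Thus
$$d\theta=\lambda c,\qquad \bar\partial\bar\theta=0,\qquad\int_Zc^2=\int_Cc=-2. \tag{4}$$
Moreover $\theta=d\zeta$ on $\{\rho\geq3\}$, and $c^2$ is supported in $\{2\leq\rho\leq3\}$.

**Lemma 2.**

1. *Every $\bar\partial$-closed $(p,1)$-form on $B\times E$ can be written as $\omega\wedge d\bar\zeta+\bar\partial\xi$ with a unique holomorphic $p$-form $\omega$. The same holds for smaller balls.*
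2. *Let $p\in\{0,1\}$. Every $\bar\partial$-closed $(p,1)$-form on $P$ can be written as $\omega\wedge\bar\theta+tc+\bar\partial\xi$, where $\omega$ is a holomorphic $p$-form on $P$ and $t\in\mathbb C$. The term $tc$ is absent for $p=0$.*

*Proof.* The first statement follows from the Künneth formula.

For the second, let $\mathcal A^p=\pi_*\Omega^p_P$. This sheaf is locally free, and $\Omega_P^p=\pi^*\mathcal A^p$. The sheaf $R^1\pi_*\mathcal O_P$ is freely generated by the class of $\bar\theta$. The Leray spectral sequence therefore gives an exact sequence
$$0\to H^1(Z,\mathcal A^p)\to H^1(P,\Omega^p)\to H^0(P,\Omega^p),$$
in which the last map is split by $\omega\mapsto\omega\wedge\bar\theta$. Now $\mathcal A^0=\mathcal O_Z$, and there is an exact sequence $0\to\Omega^1_Z\to\mathcal A^1\to\mathcal O_Z\to0$. So it suffices to prove the following.

**Claim 1.** *$H^1(Z,\mathcal O)=0$, and $H^1(Z,\Omega^1)$ is spanned by $c$.*

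*Proof.* Since $B/\pm1$ is Stein, the theorem on formal functions allows us to compute these groups algebraically on the total space $q:\mathcal O(-2)\to\mathbb P_1$. There $q_*\mathcal O=\bigoplus_{k\geq0}\mathcal O(2k)$, which gives the first assertion. The exact sequence
$$0\to q^*\mathcal O(-2)\to\Omega^1\to q^*\mathcal O(2)\to0$$
shows that $\dim H^1(Z,\Omega^1)\leq1$. The class of $c$ is non-zero by (4). □

This proves the lemma. □

We now return to $Y$. Let $\mathcal L=\prod_{(a,j)\in I}\Lambda_j$, which is a lattice in $\mathbb C^N$.

**Definition 1.** *For $\lambda=(\lambda_\alpha)\in\mathcal L$, let $X_\lambda$ be the compact complex manifold obtained from $Y$ by replacing each neighbourhood $(B/\pm1)\times E_j$ of prop. 3 by the bundle $P_\alpha$ constructed from $\lambda_\alpha$.*

Thus $X_\lambda$ is the disjoint union of $V$ and the smooth connected divisors $S_\alpha$. The open set $V$ does not depend on $\lambda$. We extend the forms $c_\alpha$ and $\theta_\alpha\wedge c_\alpha$ by zero to $X_\lambda$.

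By lemma 1 the form $\sigma$ extends to $X_\lambda$ without zeros. Hence *the canonical bundle of $X_\lambda$ is trivial for every $\lambda\in\mathcal L$*.

## 7. The fundamental group

For $\alpha=(a,j)$ put $\gamma_\alpha=\iota_j\,e_j(-\lambda_\alpha)\in\Gamma_j$.

**Proposition 4.** *Assume $r\geq1$.*

*Then $\pi_1(X_\lambda)$ is the quotient of $K\times\Gamma$ by the normal closure of the elements $(k_a,\gamma_\alpha)$, $\alpha=(a,j)\in I$.*

*Proof.* Let $\tilde K$ and $\tilde\Gamma$ be the preimages of $K$ and $\Gamma$ in $SL(2,\mathbb C)$. The preimage of $V$ in $SL(2,\mathbb C)$ is the complement of a closed submanifold of real codimension four, hence simply-connected. Therefore
$$\pi_1(V)=(\tilde K\times\tilde\Gamma)/\{\pm(1,1)\},$$
acting by $(k,\gamma):g\mapsto kg\gamma^{-1}$. This is a central extension of $K\times\Gamma$ by the group of order two generated by $(-1,1)$.

We obtain $\pi_1(X_\lambda)$ from $\pi_1(V)$ by killing a meridian $m_\alpha$ of each divisor $S_\alpha$. Such a meridian is given by $s=\epsilon^2e^{2\pi it}$, $w=0$ and $\zeta_1$ constant, where $0\leq t\leq1$. For a suitable constant this is the path
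$$v(t)=(\epsilon e^{\pi it},0),\qquad\zeta(t)=t\lambda_\alpha .$$
By (3) it lifts to a path in $G$ from $g=\exp(v(0))g_\alpha$ to
$$\exp(-v(0))\,g_\alpha\, e_j(\lambda_\alpha)=k_a\,g\,\iota_j\,e_j(\lambda_\alpha)=k_a\,g\,\gamma_\alpha^{-1}.$$
Thus $m_\alpha$ projects to $(k_a,\gamma_\alpha)$, up to conjugation and inversion.

Finally, let $\tilde k_b\in\tilde K$ be a lift of $k_b$, $b\neq a$. Since $\tilde K$ is the quaternion group, the commutator of $m_\alpha$ with $(\tilde k_b,1)$ is $(-1,1)$. So this central element is killed as well. □

## 8. Hodge numbers

**Proposition 5.** *Let $\lambda\in\mathcal L$ and $X=X_\lambda$. Then*
$$h^{0,0}=h^{3,0}=h^{0,3}=h^{3,3}=1,\qquad h^{1,1}=h^{2,1}=h^{1,2}=h^{2,2}\leq N,$$
*and all other Hodge numbers of $X$ vanish.*

*Proof.* A holomorphic form on $X$ induces a $K$-invariant holomorphic form on the complement of finitely many curves in $W$. It extends to $W$ by Hartogs' theorem. Hence $h^{1,0}=h^{2,0}=0$ by (2).

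**Claim 2.** *$H^1(X,\mathcal O)=0$, and $H^1(X,\Omega^1)$ is spanned by the classes of the $c_\alpha$.*

*Proof.* Let $\phi$ be a $\bar\partial$-closed $(p,1)$-form on $X$, where $p\in\{0,1\}$. Apply lemma 2 on each $P_\alpha$ and cut off the forms $\xi$ obtained there. After subtracting a $\bar\partial$-exact form and (for $p=1$) a linear combination of the $c_\alpha$, we may assume that
$$\phi=\omega_\alpha\wedge\bar\theta_\alpha\quad\text{on }\{\rho<7/2\}\subset P_\alpha ,$$
with $\omega_\alpha$ holomorphic.

By lemma 1 we may regard $\omega_\alpha$ as an even holomorphic form on $B\times E_j$. Recall that $\theta_\alpha=d\zeta$ for $\rho\geq3$. Hence there is a smooth $K$-invariant $\bar\partial$-closed form $\phi'$ on $W$ which equals $\omega_\alpha\wedge d\bar\zeta$ on the sets $\{\rho<7/2\}$ and equals the pull-back of $\phi$ outside the sets $\{\rho\leq3\}$.

By (1) we have $\phi'=\bar\partial\xi$, and by averaging we may take $\xi$ to be $K$-invariant. The uniqueness in the first part of lemma 2 now forces $\omega_\alpha=0$ for all $\alpha$. Thus $\phi=\bar\partial\xi$ on $V$, and $\xi$ is holomorphic on the sets $\{\rho<7/2\}$.

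If $p=0$, then $\xi$ extends to $X$ by lemma 1. If $p=1$, the same lemma gives constants $b_\alpha$ such that $\xi-b_\alpha d\zeta$ extends across $S_\alpha$. Then $\xi+\sum b_\alpha(\theta_\alpha-d\zeta)$ is smooth on $X$, and its image under $\bar\partial$ is $\phi+\sum b_\alpha\lambda_\alpha c_\alpha$. □

Serre duality and the triviality of the canonical bundle now give all the assertions except $h^{1,1}=h^{2,1}$. They also show that the Euler number of $X$ is $2h^{1,1}-2h^{2,1}$.

This number is zero. Indeed, the $S_\alpha$ are torus bundles, and $V$ is finitely covered by the complement of finitely many disjoint elliptic curves in the parallelizable manifold $W$. □

## 9. The middle cohomology

We regard $\mathbb C^N$ as a real vector space. Accordingly a polynomial on $\mathbb C^N$ means a polynomial in the $\lambda_\alpha$ and the $\bar\lambda_\alpha$.

**Proposition 6.** *There exists a polynomial $\Delta$ on $\mathbb C^N$ with $\Delta(0)\neq0$ such that $X_\lambda$ satisfies the $\partial\bar\partial$-lemma for every $\lambda\in\mathcal L$ with $\Delta(\lambda)\neq0$.*

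*Proof.* By (4) we have $d(\theta_\alpha\wedge c_\alpha)=\lambda_\alpha c_\alpha^2$. We will correct $\theta_\alpha\wedge c_\alpha$ to a closed form by means of a global primitive of $c_\alpha^2$. Since $c_\alpha^2$ has compact support in $V$, it may be regarded as a closed $K$-invariant $(2,2)$-form on $W$. As such it is independent of $\lambda$.

**Claim 3.** *There is a $K$-invariant 3-form $\eta_\alpha\in F^2$ on $W$ with $d\eta_\alpha=c_\alpha^2$ such that, for every $\beta\in I$,*
$$\eta_\alpha=\tau_{\alpha\beta}\wedge d\bar\zeta+\sigma_{\alpha\beta}$$
*on the set $\{\rho<1\}$ of the chart with index $\beta$. Here $\tau_{\alpha\beta}$ is a closed even holomorphic 2-form and $\sigma_{\alpha\beta}$ is an even holomorphic 3-form.*

*Proof.* By (1) there is a $(2,1)$-form $\eta'$ with $\bar\partial\eta'=c_\alpha^2$. The $(3,1)$-form $\partial\eta'$ is $\bar\partial$-closed, so by (1) it equals $\bar\partial\eta''$ for a $(3,0)$-form $\eta''$. Let $\eta$ be the average of $\eta'-\eta''$ over $K$. Then $d\eta=c_\alpha^2$.

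In each chart $\eta$ is closed on $\{\rho<2\}$, so its $(2,1)$-part is $\bar\partial$-closed there. By lemma 2 this part equals $\tau\wedge d\bar\zeta+\bar\partial\xi$, with $\tau$ holomorphic and $\xi$ of type $(2,0)$. We may take both to be even. Thus
$$\eta-d\xi=\tau\wedge d\bar\zeta+\sigma'$$
with $\sigma'$ of type $(3,0)$. Closedness means that $\partial\tau\wedge d\bar\zeta+\bar\partial\sigma'=0$. By the uniqueness in lemma 2 it follows that $\partial\tau=0$, and hence that $\sigma'$ is holomorphic.

Now multiply each $\xi$ by an even cut-off function which equals one on $\{\rho\leq1\}$ and has compact support in $\{\rho<2\}$. Subtracting the differentials of these products from $\eta$ gives $\eta_\alpha$. □

Let $u'=\chi'(\rho)\log\rho^2$, where $\chi'$ is a cut-off function which equals one near $0$ and vanishes for $\rho\geq1/2$. On $V$ we define
$$\hat\eta_\alpha=\eta_\alpha-\sum_{\beta\in I}\bar\ell_\beta\,d(u'_\beta\,\tau_{\alpha\beta}),\qquad\ell_\beta=\lambda_\beta/2\pi i .$$
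Then $\hat\eta_\alpha\in F^2$ and $d\hat\eta_\alpha=c_\alpha^2$.

**Claim 4.** *The form $\hat\eta_\alpha$ extends smoothly to $X_\lambda$.*

*Proof.* Near $S_\beta$ we have $u'=u$. Omitting indices,
$$\hat\eta=\tau\wedge(d\bar\zeta-\bar\ell\,du)+\sigma_{\alpha\beta}=\tau\wedge\bar\theta-\bar\ell\,\tau\wedge\partial u+\sigma_{\alpha\beta}.$$
The first and the last term are smooth by lemma 1.

For the middle term write $\tau=f\,dx\wedge dy+dh\wedge d\zeta$ as in that lemma, with $h=sh_1$. Then
$$\tau\wedge\partial u=-\,dh\wedge\partial u\wedge d\zeta=-\,dh\wedge\partial u\wedge d\zeta_1 ,$$
because there are no $(3,0)$-forms on $Z$. Now $\partial u-ds/s$ is smooth and $dh\wedge ds/s=dh_1\wedge ds$. So this term is smooth, too. □

We thus obtain $N+1$ smooth closed 3-forms in $F^2$ on $X_\lambda$, namely
$$\psi_0=\sigma,\qquad\psi_\alpha=\theta_\alpha\wedge c_\alpha-\lambda_\alpha\hat\eta_\alpha\quad(\alpha\in I).$$
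Let $\Delta(\lambda)$ be the determinant of the matrix
$$H_{\alpha\beta}(\lambda)=i\int_{X_\lambda}\psi_\alpha\wedge\bar\psi_\beta=i\int_V\psi_\alpha\wedge\bar\psi_\beta,\qquad\alpha,\beta\in I\cup\{0\}.$$

**Claim 5.** *The function $\Delta$ is the restriction to $\mathcal L$ of a polynomial, and $\Delta(0)\neq0$.*

*Proof.* On $V$ the form $\psi_\alpha\wedge\bar\psi_\beta$ is a polynomial in $\lambda$ and $\bar\lambda$ whose coefficients are fixed smooth forms. Its value at any point of $\mathcal L$ is integrable over $V$, because it extends smoothly to the compact manifold $X_\lambda$. Since $\mathcal L$ is Zariski-dense in the real vector space $\mathbb C^N$, each coefficient is a linear combination of finitely many such values. Hence the coefficients are integrable, and $H_{\alpha\beta}$ is a polynomial.

For $\lambda=0$ the forms $\psi_\alpha=d\zeta\wedge c_\alpha$ ($\alpha\in I$) have type $(2,1)$ and disjoint supports. So $H(0)$ is diagonal. By (4) its entries are $i\int_V\sigma\wedge\bar\sigma$ and $-2\int_{E_j}i\,d\zeta\wedge d\bar\zeta$, and none of them vanishes. □

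Assume now that $\Delta(\lambda)\neq0$. We have $\psi_\alpha\wedge\psi_\beta=0$ for reasons of type. Hence the intersection matrix of the $2N+2$ classes $[\psi_\alpha]$, $[\bar\psi_\alpha]$ is invertible, and these classes are linearly independent. With prop. 5 we obtain
$$2N+2\leq b_3\leq\sum_{p+q=3}h^{p,q}\leq2N+2 .$$
So equality holds throughout, and no non-zero differential of the Frölicher spectral sequence starts or ends in total degree three. The $E_1$-term vanishes in total degrees one and five. Therefore the spectral sequence degenerates at $E_1$.

It follows that $F^2H^3$ has dimension $N+1$. It is thus spanned by the $[\psi_\alpha]$, and $H^3=F^2\oplus\overline{F^2}$.

Furthermore $F^3H^3$ is spanned by $[\sigma]$, and $F^1H^3$ is a hyperplane. We have $[\sigma]\notin\overline{F^1}$, because $\bar\sigma$ annihilates $\overline{F^1}$ while $\int\sigma\wedge\bar\sigma\neq0$. Hence $H^3=F^3\oplus\overline{F^1}$.

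Finally, prop. 5 gives $H^1=H^5=0$, $F^kH^{2k}=H^{2k}$ and $F^{k+1}H^{2k}=0$. The criterion in item 1 of §2 is therefore fulfilled. □

**Remark 1.** *The case $r=0$ is allowed in props. 5 and 6. If $\Gamma$ is the fundamental group of a closed hyperbolic rational homology 3-sphere, then $K\backslash G/\Gamma$ is itself a Calabi–Yau $\partial\bar\partial$-threefold, with the Betti numbers of $S^3\times S^3$. Its fundamental group surjects onto $\Gamma$ and so is not amenable.*

## 10. The groups which occur

**Theorem 1.** *Let $\Pi$ be a finitely presented group with finite abelianization.*

*Then there exists a compact connected complex threefold $X$ with $\pi_1(X)\simeq\Pi$ which has holomorphically trivial canonical bundle and satisfies the $\partial\bar\partial$-lemma.*

*Proof.* Choose $\Gamma$ as in prop. 2. Put $a(1)=1$ and $a(j)=2$ for $j\geq2$. We call $\lambda\in\mathcal L$ *admissible* if the following conditions hold for every $j$:

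1. $\gamma_{(a(j),j)}=1$.
2. The two elements $\gamma_{(a,j)}$ with $a\neq a(j)$ generate $\Gamma_j$.

Let $\lambda$ be admissible. Since $r\geq2$, the normal subgroup in prop. 4 contains $(k_1,1)$ and $(k_2,1)$. It therefore contains $K$, and equals the product of $K$ with the normal closure of the $\Gamma_j$. Thus $\pi_1(X_\lambda)\simeq\Pi$.

**Claim 6.** *The origin lies in the Zariski-closure of the set of admissible $\lambda$ in the real vector space $\mathbb C^N$.*

*Proof.* The admissible set is a product, so we may treat each $j$ and each of the two conditions separately.

Choose a basis $m,d$ of $\Lambda_j$ such that $nm$ generates the kernel of $e_j$. Then $\mu=e_j(m)$ has order $n$, and $\Gamma_j=\langle\mu\rangle\times\langle\delta\rangle$ with $\delta=e_j(d)$. For integers $p,q$ the parameter
$$\lambda_\alpha=(n/2-p)\,m-q\,d$$
yields $\gamma_\alpha=\mu^p\delta^q$.

The first condition holds if $q=0$ and $n$ divides $p$. These parameters are Zariski-dense in the line $\mathbb Rm$, which contains the origin.

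For the second condition consider pairs $(p,q)$, $(p',q')$ with
$$p\equiv1 \pmod n,\qquad p'\equiv0\pmod n,\qquad\gcd(nq,q')=1 .$$
The group generated by $\mu\delta^q$ and $\delta^{q'}$ contains $\delta^{nq}$. Hence it contains $\delta$, and then also $\mu$. So the second condition holds. These quadruples are Zariski-dense in $\mathbb R^4$, because $p$ and $p'$ run independently through infinite sets, and for every $q\geq1$ there are infinitely many $q'$. □

Since $\Delta(0)\neq0$, the polynomial $\Delta$ of prop. 6 cannot vanish at every admissible $\lambda$. For an admissible $\lambda$ with $\Delta(\lambda)\neq0$, the manifold $X_\lambda$ has all the required properties. □

Combining the theorem with prop. 1 we obtain the following criterion.

**Corollary 1.** *Let $\Pi$ be a finitely presented group which is not polycyclic, for instance a non-amenable one.*

*Then $\Pi$ is the fundamental group of a Calabi–Yau $\partial\bar\partial$-threefold if and only if its abelianization is finite.*

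We do not determine which polycyclic groups with infinite abelianization occur.

**Corollary 2.** *In every dimension at least three there exists a Calabi–Yau $\partial\bar\partial$-manifold with non-amenable fundamental group all of whose finite unramified coverings satisfy the $\partial\bar\partial$-lemma.*

*Proof.* Higman's group [12] is finitely presented, contains a non-abelian free group and has no proper subgroup of finite index. In particular it is perfect. Let $X$ be a threefold as in thm. 1 with this fundamental group, and let $T$ be a compact complex torus, possibly a point.

Every connected finite unramified covering of $X\times T$ has the form $X\times T'$ with $T'$ a torus. Such a product has trivial canonical bundle. It satisfies the $\partial\bar\partial$-lemma by the Künneth formula and item 1 of §2. □

The bound on the dimension is optimal, since compact curves and surfaces with trivial canonical bundle have nilpotent fundamental group.
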